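\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\trace}{Tr}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bla}{{\boldsymbol\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Goppa Curve of a Maximal Arc]{The Goppa Curve of a Maximal Arc
and a Characterization of Mathon's Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known maximal arcs of degree between $4$ and $q/4$ in $\PG(2,q)$ come
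from algebraic constructions, but little is known about an arbitrary one.
We prove that every nontrivial maximal arc of degree $n$ in $\PG(2,2^m)$
determines an algebraic curve of degree $n/2-1$, disjoint from the arc. On
each secant line, the points of the arc form a word of the binary Goppa code
defined by this curve. We give two applications. First, the binary code of
the Steiner system of the arc has minimum weight $n$, and the blocks are its
only nonzero words of weight less than $2n-2$. This proves a conjecture of
Gezek, Mathon and Tonchev and extends it to all degrees. Second, a maximal
arc of degree at least $4$ is the dual of a Mathon arc if and only if each
of its secant sections is projectively equivalent to an additive group.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

A nonempty set $\cK$ of points of $\PG(2,q)$ is a \emph{maximal arc of
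degree $n$} if each line contains either $0$ or $n$ of its points. The lines
of the two kinds are called \emph{external lines} and \emph{secants}. We
leave aside the trivial examples and assume that $1<n<q$. Counting gives
\[
\abs{\cK}=(n-1)q+n,
\]
and shows that a point outside $\cK$ is on exactly $r=q/n$ external lines.
The external lines therefore form a maximal arc $\cK^*$ of degree $r$ in the
dual plane, the \emph{dual} of $\cK$. The sets $\cK\cap\ell$, with $\ell$ a
secant, are the blocks of a Steiner system on $\cK$.

By a theorem of Ball, Blokhuis and Mazzocca \cite{BBM}, $q$ must be even.
Throughout the paper we write
\[
q=2^m,\qquad n=2^d,\qquad r=2^e,\qquad d+e=m,
\]
and $\trace$ is the trace from $\F_q$ to $\F_2$. Denniston \cite{Den69}
found examples of every possible degree, and Thas \cite{Thas74,Thas80}
obtained examples from ovoids and from quadrics. The most flexible
construction is due to Mathon \cite{Mat02}. We recall it in additive form.

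Let $\Lambda$ be an additive subgroup of $\F_q$, and let
$\lambda\mapsto a_\lambda$ and $\lambda\mapsto b_\lambda$ be additive maps
from $\Lambda$ to $\F_q$. Put
\begin{equation}
\label{eq:conic}
C_\lambda(x,y,z)=a_\lambda^2x^2+\lambda xy+b_\lambda^2y^2+\lambda^2z^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem~2.4]{Mat02}}]
\label{theorem:Mathon}
Suppose that $\trace(a_\lambda b_\lambda/\lambda)=1$ for all nonzero
$\lambda\in\Lambda$. Then the conics $C_\lambda=0$, $\lambda\neq0$, together
with their nucleus $(0,0,1)$ form a maximal arc of degree $\abs{\Lambda}$.
\end{theorem}

The trace condition says that the line $z=0$ misses each of the conics. We
call an arc projectively equivalent to one of these a \emph{Mathon arc}.
Denniston's arcs are obtained when $a_\lambda^2/\lambda$ and
$b_\lambda^2/\lambda$ are constant. Substituting $z=ux+vy$ in
(\ref{eq:conic}), we find that
\begin{equation}
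\label{eq:meets}
\text{the line } z=ux+vy \text{ meets } C_\lambda=0
\iff \trace(\lambda uv+a_\lambda v+b_\lambda u)=1 .
\end{equation}

Much of the later work takes place inside this family. Its geometry is
studied in \cite{HamMat,HamThas,DDM}. Fiedler, Leung and Xiang
\cite{FLX1,FLX2} proved that its members of large degree are already in
Denniston's family.

\begin{theorem}[{\cite[Theorem~3.1]{FLX2}}]
\label{theorem:FLX}
Let $m\geq7$, $m\neq9$, and $m>k>\frac m2+2$. Then every Mathon arc of
degree $2^k$ in $\PG(2,2^m)$ is a Denniston arc.
\end{theorem}

Behind this work lies a broader problem: how much of the algebraic structure
of the examples is forced by the definition of a maximal arc? Ball and
Blokhuis \cite{BB} derived polynomial identities valid for all maximal arcs,
and used them with a computer to settle the case $q=16$. Aguglia, Giuzzi and
Korchm\'aros \cite{AGK} bounded from below the degree of a curve containing
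a maximal arc. As far as we know, no curve of degree independent of $q$ has
been attached to an arbitrary maximal arc of given degree.

Our results are as follows. In Section~\ref{section:curve} we attach to
every maximal arc $\cK$ of degree $n$ a ternary form $\Psi$ of degree
$n/2-1$. If $f$ is the polynomial whose roots are the points of $\cK$ on a
secant, then $f'$ is a constant multiple of $\Psi^2$ on that secant. Each
secant separately has such a square root of $f'$, since the characteristic
is $2$. The theorem says that a single form of three variables supplies all
of them.

In Section~\ref{section:code} we use $\Psi$ to find all words of weight less
than $2n-2$ in the binary code of the Steiner system of $\cK$. The case
$n=4$ is Conjecture~3.1 of Gezek, Mathon and Tonchev \cite{GMT}. In
Section~\ref{section:Mathon} we characterize Mathon arcs and their duals, in
every degree, by a condition that is checked on one line at a time and does
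not mention conics. Together with Theorem~\ref{theorem:FLX}, this
characterizes the Denniston arcs of degree $4\le n<\sqrt q/4$ when
$q\ne 2^9$. We do not obtain a classification of all maximal arcs.

\section{The Goppa Curve of a Maximal Arc}
\label{section:curve}

We represent points and lines by nonzero vectors of $\F_q^3$, with $P$ on
$\ell$ when $P\cdot\ell=0$. Our main theorem is the following.

\begin{theorem}
\label{theorem:curve}
Let $\cK$ be a maximal arc of degree $n$ in $\PG(2,q)$, $2\le n\le q/2$.
There is a form $\Psi\in\F_q[x,y,z]$ of degree $n/2-1$, unique up to a
nonzero scalar, with the following property. Let $A$ and $B$ span a secant,
with $B\notin\cK$, and let $A+t_1B,\ldots,A+t_nB$ be the points of $\cK$ on
it. Put $f(t)=\prod_{i=1}^n(t+t_i)$. Then
\begin{equation}
\label{eq:main}
\Psi(A+tB)^2=c\,f'(t)\qquad\text{for some }c\in\F_q^*.
\end{equation}
In particular $\Psi$ has no zero on $\cK$, and
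\begin{equation}
\label{eq:check}
\sum_{P\in\cK\cap\ell}\frac{E(P)}{\Psi(P)^2}=0
\end{equation}
for every line $\ell$ and every form $E$ of degree $n-2$.
\end{theorem}

By (\ref{eq:main}), the sum $\sum_i(t+t_i)^{-1}=f'/f$ vanishes modulo
$\Psi(A+tB)^2$. This is the condition defining Goppa's codes \cite{Gop70},
and we call $\Psi=0$ the \emph{Goppa curve} of $\cK$.

The proof requires two lemmas. We will often use the fact that a polynomial
of degree less than $q$ that vanishes at all $\F_q$-rational points is zero.
Let $X=(u,v,w)$ be a vector of indeterminates and let $X^q=(u^q,v^q,w^q)$.
Fix a vector for each point of $\cK$, and put
\[
R(X)=\prod_{P\in\cK}(P\cdot X).
\]
The use of this product, and the vanishing of the power sum in the next
proof, go back to \cite{BBM}. Under a change of coordinates in $\SL(3,q)$,
the gradient $\nabla R$ and the cross product $X\times X^q$ both transform
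like the coordinates of a point. So we are free to make such changes.

\begin{lemma}
\label{lemma:gradient}
There is a form $G$ of degree $(n-2)(q+1)$ such that
\begin{equation}
\label{eq:gradient}
\nabla R=G\cdot(X\times X^q).
\end{equation}
It vanishes to order at least $n-2$ at every nonzero vector of $\F_q^3$.
\end{lemma}

\begin{proof}
The degree $\abs{\cK}$ of $R$ is even, so $X\cdot\nabla R=0$ by Euler's
formula. Since $P\cdot X^q=(P\cdot X)^q$, we also have
\[
X^q\cdot\nabla R=R\sum_{P\in\cK}(P\cdot X)^{q-1}.
\]
The value of the sum at a line $\ell$ is $\abs{\cK}-\abs{\cK\cap\ell}$,
which is $0$ modulo $2$. As its degree is $q-1$, the sum is the zero
polynomial. Thus $\nabla R$ is proportional to $X\times X^q$.

The three entries of $X\times X^q$ are the products of the $\F_q$-rational
linear forms vanishing at $(1,0,0)$, at $(0,1,0)$ and at $(0,0,1)$,
respectively. They have no common factor. Hence (\ref{eq:gradient}) holds
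with a form $G$ of degree $\abs{\cK}-1-(q+1)=(n-2)(q+1)$.

Now let $\ell$ be any line. Choose coordinates with $\ell=(0,0,1)$ and put
$w=1$. The second entry of (\ref{eq:gradient}) reads
\begin{equation}
\label{eq:local}
\frac{\partial R}{\partial v}(u,v,1)=G(u,v,1)\,(u+u^q).
\end{equation}
It therefore suffices to show that $R(u,v,1)$ has no terms of degree $j$
with $0<j<n$.

If $\ell$ is a secant, this is clear, because $n$ of the factors of $R$
vanish at $\ell$. Suppose that $\ell$ is external, and write the points of
$\cK$ as $(x,y,1)$. For $(u,v)\in\F_q^2\setminus\{0\}$, the function $ux+vy$
takes each value $0$ or $n$ times on $\cK$. So
\[
R(tu,tv,1)=c\prod_{(x,y,1)\in\cK}\bigl(1+t(ux+vy)\bigr),\qquad c\in\F_q^*,
\]
is a polynomial in $t^n$. For $0<j<n$, the homogeneous part of degree $j$ of
$R(u,v,1)$ thus vanishes on $\F_q^2$, and so it is zero.
\end{proof}

Let $P$ be any point, in $\cK$ or not. On the plane $P\cdot X=0$ we have
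$X\times X^q=\mu_P(X)P$, where $\mu_P$ is a binary form of degree $q+1$. Its
zeros are the $q+1$ lines through $P$. By Lemma~\ref{lemma:gradient}, the
restriction of $G$ to this plane is divisible by $\mu_P^{n-2}$, and the two
forms have the same degree. Hence
\begin{equation}
\label{eq:phi}
G=\phi(P)\,\mu_P^{n-2}\qquad\text{on the plane }P\cdot X=0,
\end{equation}
with $\phi(P)\in\F_q$. Clearly $\phi(cP)=c^{n-2}\phi(P)$ for $c\in\F_q^*$.

\begin{lemma}
\label{lemma:polynomial}
The function $\phi$ is given by a form $\Phi\in\F_q[x,y,z]$ of degree $n-2$.
With the notation of Theorem~\ref{theorem:curve}, we have
$\Phi(A+tB)=c\,f'(t)$ for some $c\in\F_q^*$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line, and choose coordinates with $\ell=(0,0,1)$. Let
$G_\ell(u,v)$ be the homogeneous part of degree $n-2$ of $G(u,v,1)$. For
$P=(x,y,0)$, the vector $X=(\varepsilon y,\varepsilon x,1)$ satisfies
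$P\cdot X=0$ and $\mu_P(X)=\varepsilon+\varepsilon^q$. Comparing the
coefficients of $\varepsilon^{n-2}$ in (\ref{eq:phi}) gives
\begin{equation}
\label{eq:online}
\phi(x,y,0)=G_\ell(y,x).
\end{equation}
So the restriction of $\phi$ to any line is a binary form of degree $n-2$.

The passage from lines to the plane is an easy case of the line test for
polynomials \cite{FS}. Write $\phi(x,y,1)$ as a polynomial of degree less
than $q$ in each variable. Restricting to horizontal and vertical lines
shows that its degree in each variable is at most $n-2$. Its total degree is
then at most $2n-4<q$. Restricting to the lines through the origin now shows
that every homogeneous part of degree greater than $n-2$ vanishes on
$\F_q^2$, and hence is zero.

Thus $\phi$ agrees with a form $\Phi$ of degree $n-2$ off the line $z=0$. On
each of the other lines, $\phi$ and $\Phi$ are binary forms of degree $n-2$
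that agree at $q$ points. So they agree everywhere.

For the last assertion, choose coordinates with $A=(0,1,0)$ and $B=(1,0,0)$.
The part of lowest degree of $R(u,v,1)$ is $c\prod_i(t_iu+v)$ with $c\ne0$.
By (\ref{eq:local}),
\[
c\,\frac{\partial}{\partial v}\prod_{i=1}^n(t_iu+v)=u\,G_\ell(u,v).
\]
Put $u=1$ and $v=t$. By (\ref{eq:online}) we obtain
$cf'(t)=G_\ell(1,t)=\Phi(t,1,0)$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:curve}]
We first show that $\Phi$ is a square. Let $A$ be any point and let $\ell$
be a secant through $A$. Choose $B\neq A$ on $\ell$ with $B\notin\cK$. Since
$f'$ is a polynomial in $t^2$, Lemma~\ref{lemma:polynomial} gives
$B\cdot\nabla\Phi(A)=0$. Euler's formula gives $A\cdot\nabla\Phi(A)=0$.
Hence $\nabla\Phi(A)$ is a multiple of $\ell$.

Every point is on at least $q+1-r\ge2$ secants, so $\nabla\Phi(A)=0$ for all
$A$. The partial derivatives of $\Phi$ have degree less than $q$, so they
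are zero. Therefore $\Phi=\Psi^2$, and (\ref{eq:main}) holds.

The roots of $f$ are simple, so $\Psi$ has no zero on $\cK$. Equation
(\ref{eq:check}) follows from Lagrange's identity $\sum_i g(t_i)/f'(t_i)=0$,
which holds whenever $\deg g\le n-2$.

Finally, suppose that $\Psi_1$ also satisfies (\ref{eq:main}). Then
$\Psi_1/\Psi$ is constant on each block. Any two points of $\cK$ lie in a
block, so $\Psi_1/\Psi$ is a constant $c$ on $\cK$. The form $\Psi_1+c\Psi$
has $n$ zeros on each secant. It therefore vanishes on all secants, hence at
all points, and so it is zero.
\end{proof}

For Mathon arcs the Goppa curve can be written down explicitly.

\begin{example}
\label{example:Mathon}
\upshape
Let $\cK$ be as in Theorem~\ref{theorem:Mathon}, with $n\ge4$, and let
$\lambda_1,\ldots,\lambda_d$ be a basis of $\Lambda$. Then, up to a scalar,
\[
\Psi^2=\det\bigl(\lambda_i,\ C_{\lambda_i},\ C_{\lambda_i}^2,\ \ldots,\
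C_{\lambda_i}^{n/4}\bigr)_{1\le i\le d}.
\]
To see this, take a secant that misses the nucleus. By (\ref{eq:meets}), it
meets the conics with $\lambda$ outside a hyperplane $H$ of $\Lambda$. So we
may take $f=\prod_{\lambda\notin H}C_\lambda$ on this secant, and there
$C_\lambda'=\kappa\lambda$ for a constant $\kappa\ne0$.

At a point $P$ of the secant with $C_\lambda(P)=0$, both $f'/\kappa$ and the
determinant are equal to $\lambda\prod_{0\ne\nu\in H}C_\nu(P)$. For the
determinant, use a basis of $H$ followed by $\lambda$. Thus the ratio of the
determinant to $\Psi^2$ is constant on these blocks, and hence on
$\cK\setminus\{(0,0,1)\}$. This set has at least $n-1$ points on every
secant, so the two forms of degree $n-2$ are proportional.
\end{example}

\section{The Minimum Weight of the Binary Code of a Maximal Arc}
\label{section:code}

Let $C(\cK)\subseteq\F_2^{\cK}$ be the code spanned by the incidence vectors
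of the blocks of $\cK$. We identify a word with its support.

\begin{theorem}
\label{theorem:code}
Let $\cK$ be a maximal arc of degree $n$ in $\PG(2,q)$, $4\le n\le q/2$. The
nonzero words of $C(\cK)$ of weight less than $2n-2$ are precisely the
blocks. In particular, $C(\cK)$ has minimum weight $n$.
\end{theorem}

The bound $2n-2$ cannot be raised, since it is the weight of the sum of two
intersecting blocks. We need a classical fact about points and plane curves
(see \cite{EGH}), whose short proof we include.

\begin{lemma}
\label{lemma:separate}
Let $\delta\ge1$, and let $T$ be a set of at most $2\delta+1$ points, no
$\delta+2$ of them collinear. For each $P\in T$ there is a form of degree
$\delta$ that vanishes on $T\setminus\{P\}$ and not at $P$.
\end{lemma}

\begin{proof}
List the other points of $T$ as $Q_1,\ldots,Q_s$, where $s\le2\delta$, so
that the points on any one line through $P$ are consecutive. Such a line
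contains at most $\delta$ of them. Hence the line $Q_iQ_{i+\delta}$ misses
$P$ whenever $i+\delta\le s$. For each remaining $i\le\delta$, take a line
that misses $P$ and, if $i\le s$, contains $Q_i$. The product of these
$\delta$ lines is the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:code}]
Let $T$ be a word of $C(\cK)$. Adding the equations (\ref{eq:check}) for a
set of blocks with sum $T$, we get
\[
\sum_{P\in T}\frac{E(P)}{\Psi(P)^2}=0
\]
for every form $E$ of degree $n-2$. So no such form vanishes at all but
exactly one of the points of $T$.

Suppose that $0<\abs T\le2n-3$. By Lemma~\ref{lemma:separate} with
$\delta=n-2$, the set $T$ contains $n$ collinear points. These form a block.
Removing it leaves a word of weight at most $n-3$. If that word were
nonzero, the same argument would show that it contains a block, which is
impossible. Hence $T$ is a block.
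\end{proof}

Gezek, Mathon and Tonchev \cite[Conjecture~3.1]{GMT} conjectured that, for a
maximal arc of degree $4$ in $\PG(2,2^m)$ with $m\ge2$, the code has minimum
weight $4$ and every word of that weight is a block.
Theorem~\ref{theorem:code} proves this for $m\ge3$. For $m=2$ the arc is
$\AG(2,4)$, and the same proof applies because (\ref{eq:check}) holds with
$\Psi=z$.

We remark that the theorem depends on the plane being Desarguesian. In
\cite{GMT} there are maximal arcs of degree $4$ in semifield planes of order
$16$ whose codes have more words of weight $4$ than blocks. The theorem also
shows that two maximal arcs in Desarguesian planes, of degree at least $4$,
have equivalent codes only if their Steiner systems are isomorphic.

\section{A Characterization of Mathon Arcs and Their Duals}
\label{section:Mathon}

Call a subset of a projective line \emph{additive} if some projectivity from
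the line to $\F_q\cup\{\infty\}$ maps it onto an additive subgroup of
$\F_q$. Each line may use its own projectivity. In particular, we do not
assume any relation between the points sent to $\infty$ on different lines.

\begin{theorem}
\label{theorem:additive}
Let $\cK$ be a maximal arc of degree $n$ in $\PG(2,q)$, $4\le n\le q/2$.
Then $\cK^*$ is a Mathon arc if and only if every secant meets $\cK$ in an
additive set.
\end{theorem}

Dually, a maximal arc of degree at most $q/4$ is a Mathon arc if and only if
the external lines through each point outside it form an additive subset of
the pencil of that point.

One direction is immediate. By (\ref{eq:meets}), the dual of a Mathon arc is
a set of the form
\begin{equation}
\label{eq:dual}
\{(x,y,1)\mid\trace(\lambda xy+a_\lambda y+b_\lambda x)=0
\text{ for all }\lambda\in\Lambda\}.
\end{equation}
On any affine line, each of these traces is an $\F_2$-affine function of the
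parameter. So every secant section is a coset of an additive subgroup.

For the converse, we assume until the end of the proof that all secant
sections of $\cK$ are additive. The Goppa curve first provides a common line
at infinity.

\begin{lemma}
\label{lemma:infinity}
Coordinates can be chosen so that $(0,0,1)\in\cK$, the line $z=0$ is
external, and each affine secant, with any affine parameter, meets $\cK$ in
a coset of an additive subgroup of order $n$.
\end{lemma}

\begin{proof}
On a secant, choose $A$ and $B$ so that the $t_i$ form a subgroup. Then $f$
is a linearized polynomial and $f'$ is a nonzero constant. By
(\ref{eq:main}), the restriction of $\Psi$ to the secant is a scalar
multiple of a power of a linear form, and its only zero is $B$.

Take $(0,0,1)\in\cK$, put $k=n/2-1$, and scale $\Psi$ so that
\[
\Psi=z^k+z^{k-1}L(x,y)+\cdots .
\]
Every line through $(0,0,1)$ is a secant. On each of them $\Psi$ is the
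$k$th power of a linear form taking the value $1$ at $(0,0,1)$. As $k$ is
odd, this form must be $z+L$. Therefore $\Psi=(z+L)^k$.

Use $z+L$ as the new third coordinate. The line $z=0$ is now external, since
$\Psi$ has no zero on $\cK$, and it contains the point $B$ of every secant.
\end{proof}

We fix such coordinates. For $J\subseteq\{0,1,\ldots,m-1\}$, write
$y^J=\prod_{j\in J}y^{2^j}$ and call $\abs J$ the \emph{weight} of this
monomial. For a vector $\bmu=(\mu_1,\ldots,\mu_e)^{\textsf T}$, let
$\bmu^{[j]}$ be the vector with entries $\mu_i^{2^j}$. When $\abs J=e$, put
\[
\Delta_J(\bmu)=\det\bigl(\bmu^{[j]}:j\in J\bigr).
\]
This does not change when $\bmu$ is multiplied by an invertible matrix over
$\F_2$, and it is zero if the $\mu_i$ are dependent over $\F_2$. If they are
independent, then $\bmu^{[j]},\ldots,\bmu^{[j+e-1]}$ are linearly
independent for every $j$, by the nonvanishing of the Moore determinant
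\cite[Section~3.4]{LN}.

Let $D$ be a subgroup of $\F_q$ of order $n$. Let $\mu_1,\ldots,\mu_e$ be a
basis of $D^\perp=\{\mu\mid\trace(\mu D)=0\}$. The characteristic function
of the coset $y_0+D$ is
\[
\prod_{i=1}^e\bigl(1+\trace(\mu_i(y+y_0))\bigr).
\]
We use the following observation from \cite[Section~2]{FLX2}. After
reduction modulo $y^q-y$, this product has only monomials of weight at most
$e$, and for $\abs J=e$ the coefficient of $y^J$ is $\Delta_J(\bmu)$.

Let
\[
\chi(x,y)=\sum_{I,H}c(I,H)\,x^Iy^H
\]
be the reduced polynomial of the characteristic function of $\cK$ on
$\AG(2,q)$. The next lemma uses an argument familiar from the theory of
lifted codes \cite{GKS}.

\begin{lemma}
\label{lemma:monomials}
If $c(I,H)\ne0$, then $\abs{I\cup H}\le e$.
\end{lemma}

\begin{proof}
Consider the functions $\F_q^2\to\F_q$ whose restriction to every affine
line has only monomials of weight at most $e$. They form a vector space $W$
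that contains $\chi$ and is invariant under affine maps.

Since $e<m$, restricting to horizontal and vertical lines shows that the
exponent $q-1$ does not occur in $\chi$. The monomials of $\chi$ therefore
belong to distinct characters of the group of maps $(x,y)\mapsto(sx,ty)$,
which has odd order. Hence each of them lies in $W$.

On the line $x=\alpha y+\rho$, the monomial $x^Iy^H$ becomes
\begin{equation}
\label{eq:expand}
\sum_{S\subseteq I}\alpha^S\rho^{I\setminus S}\,y^Sy^H .
\end{equation}
The functions $\alpha^S\rho^{I\setminus S}$ of $(\alpha,\rho)$ are linearly
independent. Taking $S=I\setminus H$, we see that $y^{I\cup H}$ occurs in
(\ref{eq:expand}) for some $(\alpha,\rho)$. So $\abs{I\cup H}\le e$.
\end{proof}

Now fix $\alpha\in\F_q$, and let $\ell_\rho$ be the line $x=\alpha y+\rho$
with parameter $y$. Exactly $r-1$ of the $q$ lines $\ell_\rho$ are external,
because $z=0$ is the remaining external line through their common point. If
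$\ell_\rho$ is a secant, then $\cK\cap\ell_\rho$ is a coset of a subgroup
$D_\rho$, and we put $M_\rho=D_\rho^\perp$.

For $\abs J=e$, let $\pi_J(\rho)$ be the coefficient of $y^J$ in the reduced
polynomial of $\chi(\alpha y+\rho,y)$. For $\rho\in\F_q$ we then have
\begin{equation}
\label{eq:values}
\pi_J(\rho)=
\begin{cases}
\Delta_J(\text{a basis of }M_\rho)&\text{if $\ell_\rho$ is a secant,}\\
0&\text{if $\ell_\rho$ is external.}
\end{cases}
\end{equation}
Lemma~\ref{lemma:monomials} applies equally in the coordinates $(\rho,y)$.
It shows that
\begin{equation}
\label{eq:support}
\text{only monomials $\rho^I$ with $I\subseteq J$ occur in $\pi_J$.}
\end{equation}
The heart of the proof is that the subgroups $M_\rho$ vary linearly with
$\rho$.

\begin{lemma}
\label{lemma:linear}
There are $\bla,\ba\in\F_q^e$, with the entries of $\bla$ independent over
$\F_2$, such that
\[
\pi_J(\rho)=\Delta_J(\rho\bla+\ba)\qquad\text{for all $J$ with }\abs J=e.
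\]
\end{lemma}

\begin{proof}
For $0\le i\le e$, let $J_i=\{0,1,\ldots,e\}\setminus\{i\}$. By
(\ref{eq:support}), $\deg\pi_{J_i}\le2r-1-2^i$. In particular
$\deg\pi_{J_e}\le r-1$. By (\ref{eq:values}), $\pi_{J_e}$ vanishes exactly
at the $r-1$ values of $\rho$ for which $\ell_\rho$ is external. So it has
degree $r-1$, its zeros are simple, and it divides every $\pi_J$. Put
\[
h_i=\pi_{J_i}/\pi_{J_e}\in\F_q[\rho],\qquad
F(T)=\sum_{i=0}^e h_iT^{2^i}.
\]
Then $h_e=1$ and $\deg h_i\le r-2^i$. The polynomials $\pi_{J_0}$ and
$\pi_{J_e}^2$ agree on $\F_q$ and have degree less than $q$, so
$h_0=\pi_{J_e}$. When $\ell_\rho$ is a secant, Moore's formula shows that
$F$ specializes to $\prod_{\mu\in M_\rho}(T+\mu)$.

Let $\overline{\F}_q$ be an algebraic closure of $\F_q$. The polynomial $F$
is separable over $\overline{\F}_q(\rho)$. Let $\mathbb L$ be its splitting
field, and let the entries of $\bmu\in\mathbb L^e$ be an $\F_2$-basis of its
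roots. The roots are integral over $\overline{\F}_q[\rho]$.

To examine them at infinity, note that $\rho^{-r}F(\rho T)$ is monic with
coefficients in $\F_q[[1/\rho]]$. Its reduction is separable, because
$\deg h_0=r-1$. By Hensel's lemma, at each place of $\mathbb L$ over
infinity every root has an expansion
\begin{equation}
\label{eq:infinity}
\mu=\lambda_\infty\rho+(\text{a power series in }1/\rho),
\end{equation}
and distinct roots have distinct coefficients $\lambda_\infty$.

{\bfseries Claim: \boldmath$\Delta_J(\bmu)=\pi_J$ whenever $\abs J=e$.} The
element $\Delta_J(\bmu)$ is fixed by the Galois group and is integral, so it
is a polynomial in $\rho$. By (\ref{eq:infinity}), its degree is at most
$\sum_{j\in J}2^j<q$. It is therefore enough to compare values at each
$\rho_0\in\F_q$.

Reduce $\bmu$ at a place over $\rho_0$. If $\ell_{\rho_0}$ is a secant, we
obtain a basis of $M_{\rho_0}$. If it is external, then $h_0(\rho_0)=0$.
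Since $h_0$ is the product of the nonzero roots, the reduced entries are
dependent over $\F_2$. In both cases the claim follows from
(\ref{eq:values}).

We now use Hasse derivatives with respect to $\rho$, in the manner of
\cite{SV}. They extend uniquely to the separable extension $\mathbb L$.
Write $g'$ for the first derivative and $\partial_2g$ for the second. We
need the rules
\[
\partial_2(gh)=g\,\partial_2h+g'h'+h\,\partial_2g,\qquad
\partial_2(g^2)=(g')^2,\qquad \partial_2(g^4h)=g^4\partial_2h .
\]

{\bfseries Claim: \boldmath$\partial_2\mu=0$ for every root $\mu$.} Since
$n\ge4$, we have $e+1\le m-1$. Let $J'$ be any $(e-1)$-subset of
$\{2,\ldots,e+1\}$, and let $J=\{0\}\cup J'$. By (\ref{eq:support}), all
exponents in $\pi_J$ are $0$ or $1$ modulo $4$. Hence $\partial_2\pi_J=0$.
The columns $\bmu^{[j]}$, $j\in J'$, consist of fourth powers, so the
previous claim gives
\[
\det\bigl(\partial_2\bmu,\ \bmu^{[j]}:j\in J'\bigr)=0 .
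\]
The vectors $\bmu^{[2]},\ldots,\bmu^{[e+1]}$ form a basis of $\mathbb L^e$.
By Cramer's rule, all coordinates of $\partial_2\bmu$ in this basis are
zero. This proves the claim.

Applying the two derivatives to $F(\mu)=0$, we obtain
\begin{align}
\label{eq:first}
h_0\mu'&=\sum_{i=0}^e h_i'\mu^{2^i},\\
\label{eq:second}
h_1(\mu')^2+h_0'\mu'&=\sum_{i=0}^e(\partial_2h_i)\mu^{2^i}.
\end{align}

{\bfseries Claim: \boldmath$h_0$ and $h_1$ have no common zero.} Suppose
that $\rho_0$ is a common zero. Let $v$ be a valuation of $\mathbb L$ with
$v(\rho-\rho_0)=1$. The zero of $h_0$ is simple, so $v(h_0)=1$ and
$v(h_0')=0$. Let $i\ge2$ be least with $h_i(\rho_0)\ne0$. The Newton polygon
of $F(T)/T$ shows that some root $\mu$ has valuation
$\theta=1/(2^i-1)$, where $0<\theta<1$.

On the right of (\ref{eq:first}), the term $h_0'\mu$ has valuation $\theta$
and the other terms have larger valuation. So $v(\mu')=\theta-1$. In
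(\ref{eq:second}) we then have
\[
v(h_0'\mu')=\theta-1,\qquad v\bigl(h_1(\mu')^2\bigr)\ge2\theta-1,
\]
while the right side has nonnegative valuation. Thus $h_0'\mu'$ is the only
term of least valuation, which is impossible.

{\bfseries Claim: every root is linear in \boldmath$\rho$.} Let $\mu$ be a
root. At a finite place where $h_0$ does not vanish, $\mu'$ is regular by
(\ref{eq:first}). At the other finite places $h_1$ does not vanish, and
$\mu'$ is regular by (\ref{eq:second}). At infinity it is regular by
(\ref{eq:infinity}).

Having no poles, $\mu'$ is a constant $\lambda$. Differentiating
(\ref{eq:infinity}) shows that $\lambda_\infty=\lambda$ at every place over
infinity. Hence $\mu+\lambda\rho$ has no poles either, and it is a constant.

We have proved that $\bmu=\rho\bla+\ba$ with constant vectors $\bla$ and
$\ba$. The entries of $\bla$ are independent over $\F_2$, since distinct
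roots have distinct coefficients $\lambda_\infty$. Finally, the entries of
$\rho\bla+\ba$ lie in $\F_q$ whenever $\ell_\rho$ is a secant. There are at
least two such $\rho$, so $\bla,\ba\in\F_q^e$.
\end{proof}

It remains to compare the different directions.

\begin{proof}[Proof of Theorem~\ref{theorem:additive}]
Write $\bla_\alpha$ and $\ba_\alpha$ for the vectors that
Lemma~\ref{lemma:linear} gives for the direction $\alpha$. By
(\ref{eq:expand}), the term $c(I,H)x^Iy^H$ of $\chi$ contributes
$c(I,H)\alpha^S$ to the coefficient of $\rho^{I\setminus S}$ in $\pi_J$
whenever $S\subseteq I$ and $y^Sy^H\equiv y^J\pmod{y^q-y}$.

{\bfseries Claim: we may take \boldmath$\bla_\alpha=\bla$, independent of
$\alpha$.} The coefficient of $\rho^J$ in $\pi_J$ is
$\Delta_J(\bla_\alpha)$. A term contributing to it has $I\supseteq J$.
Lemma~\ref{lemma:monomials} then forces $I=J$, so $S=\emptyset$ and $H=J$.
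Therefore
\begin{equation}
\label{eq:top}
\Delta_J(\bla_\alpha)=c(J,J).
\end{equation}
By Moore's formula, the determinants for $J=J_0,\ldots,J_e$ determine the
subgroup spanned by the entries of $\bla_\alpha$. So this subgroup is the
same for all $\alpha$. Call it $\Lambda$. Changing bases over $\F_2$, we may
use one basis $\bla$ of $\Lambda$ for all $\alpha$.

{\bfseries Claim: there are \boldmath$\ba,\bb\in\F_q^e$ such that}
\begin{equation}
\label{eq:direction}
\ba_\alpha=\ba+\alpha\bb+\alpha^{1/2}\bla^{[m-1]}
\qquad\text{for all }\alpha\in\F_q.
\end{equation}
Let $J'$ be an $(e-1)$-subset of $\{1,\ldots,e\}$, and let
$J=\{0\}\cup J'$. The coefficient of $\rho^{J'}$ in $\pi_J$ is
$\det(\ba_\alpha,\bla^{[j]}:j\in J')$. A term contributing to it has
$I=J'\cup S$ with $S$ disjoint from $J'$. By Lemma~\ref{lemma:monomials},
either $S=\emptyset$, or $S=\{s\}$ and $H\subseteq I$. There are three
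cases.
\begin{enumerate}
\item If $S=\emptyset$, then $H=J$. The contribution is $c(J',J)$.
\item If $S=\{s\}$ and $s\notin H$, then $H\cup\{s\}=J$. So $s=0$ and
$H=J'$, and the contribution is $\alpha\,c(J,J')$.
\item If $S=\{s\}$ and $s\in H$, then a carry occurs in $y^Sy^H$. The result
has weight $e$ only if $H=I$ and $s+1\notin H$, where $s+1$ is read modulo
$m$. Then $J=J'\cup\{s+1\}$, so $s=m-1$. This is allowed, because
$e\le m-2$. The contribution is $\alpha^{1/2}c(I,I)$ with
$I=J'\cup\{m-1\}$.
\end{enumerate}
Using (\ref{eq:top}) in the third case, we conclude that
\[
\det\bigl(\ba_\alpha+\alpha^{1/2}\bla^{[m-1]},\ \bla^{[j]}:j\in J'\bigr)
=c(J',J)+\alpha\,c(J,J').
\]
The vectors $\bla^{[1]},\ldots,\bla^{[e]}$ form a basis of $\F_q^e$. So
(\ref{eq:direction}) follows from Cramer's rule.

Let $\lambda\mapsto a_\lambda$ and $\lambda\mapsto b_\lambda$ be the
additive maps on $\Lambda$ that send the entries of $\bla$ to those of $\ba$
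and $\bb$. Define $C_\lambda$ by (\ref{eq:conic}). The line
$x=\alpha y+\rho$ has coordinates $(1,\alpha,\rho)$. By (\ref{eq:values}),
it is external if and only if the entries of $\rho\bla+\ba_\alpha$ are
dependent over $\F_2$. By (\ref{eq:direction}), this happens if and only if
\[
\lambda\rho+a_\lambda+\alpha b_\lambda+(\alpha\lambda)^{1/2}=0
\]
for some nonzero $\lambda\in\Lambda$. The square of this equation is
$C_\lambda(1,\alpha,\rho)=0$.

The lines with $\rho=0$ pass through $(0,0,1)\in\cK$, so they are secants.
Hence $a_\lambda^2+\lambda\alpha+b_\lambda^2\alpha^2$ has no root
$\alpha\in\F_q$ when $\lambda\ne0$. This means that
$\trace(a_\lambda b_\lambda/\lambda)=1$. By Theorem~\ref{theorem:Mathon},
the conics $C_\lambda$ define a Mathon arc $\cM$ of degree $r$ in the dual
plane.

We have shown that $\cM$ and $\cK^*$ agree off the line $u=0$ of the dual
plane. Both sets meet every line in an even number of points. Applying this
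to another line through a given point of $u=0$, we see that they agree at
that point too. So $\cK^*=\cM$, and the proof is complete.
\end{proof}

Theorems~\ref{theorem:additive} and~\ref{theorem:FLX} together give the
following result.

\begin{theorem}
\label{theorem:Denniston}
Let $q=2^m$ with $m\ne9$, and let $4\le n<\sqrt q/4$. A maximal arc of
degree $n$ in $\PG(2,q)$ is a Denniston arc if and only if all its secant
sections are additive.
\end{theorem}

\begin{proof}
Suppose that $a_\lambda^2=\beta\lambda$ and $b_\lambda^2=\gamma\lambda$ for
constants $\beta$ and $\gamma$. Then the set (\ref{eq:dual}) is
\[
\{(x,y,1)\mid\gamma x^2+xy+\beta y^2\in\Lambda^\perp\}.
\]
This is the known fact that the dual of a Denniston arc is a Denniston arc
\cite{HamPen}. In particular, Denniston arcs have additive sections.

Conversely, suppose that the sections of $\cK$ are additive. By
Theorem~\ref{theorem:additive}, $\cK^*$ is a Mathon arc of degree $2^e$. Our
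assumptions give $m\geq10$ and $m>e>\frac m2+2$. By
Theorem~\ref{theorem:FLX}, $\cK^*$ is a Denniston arc, and hence so is
$\cK$.
\end{proof}

The proof of Theorem~\ref{theorem:additive} uses additivity twice: to show
that the Goppa curve is a multiple line, and then to describe the sections
by determinants. The arcs that Thas \cite{Thas74} constructed from ovoids
also have a multiple line as Goppa curve. Indeed, they contain $(0,0,1)$ and
are invariant under $(x,y,z)\mapsto(cx,cy,z)$ for $c\in\F_n^*$. Since $\Psi$
is unique and $\Psi(0,0,1)\ne0$, this forces $\Psi=z^{n/2-1}$ up to a
scalar.

We have not been able to determine which forms $\Psi$ occur. A natural next
question is whether a maximal arc whose Goppa curve is not a multiple line
must be a Mathon arc, with $\Psi$ as in Example~\ref{example:Mathon}.

\end{document}
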